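\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XI}{\underline{\xi}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\UU}{\mathbf{U}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Stems and Homological Stability for Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tietz proved that the Hurwitz spaces of shapes $n\XI$ are homologically stable as soon as a central element stabilizes their zeroth homology. We give a short proof of this theorem, over any commutative ring, from a weaker hypothesis and with a better stable range. It uses no simplicial complex, spectral sequence, bar construction or Tor group.

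Sections~\ref{stems} and~\ref{hurwitz} filter Hurwitz spaces by the number of branch points on a single vertical ray. Section~\ref{stability} deduces the theorem by one induction, and Section~\ref{application} makes the range explicit for invariably generated groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sequence of moduli spaces is \emph{homologically stable} if each homology group eventually stops changing. Configuration spaces of the plane have this property \cite{Arn70}, also when their points are colored \cite{Tra13}. Hurwitz spaces, which parametrize branched covers, are finite covering spaces of configuration spaces. They usually have many components, so stability is already a condition in homological degree zero. Ellenberg, Venkatesh and Westerland \cite{EVW16} showed, for a non-splitting conjugacy class, how to pass from degree zero to all degrees. Tietz \cite{Tie16} extended this to several conjugacy classes. The purpose of this paper is to give a simpler proof of his theorem.

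\subsection*{Braids and shapes}

Fix a finite group $G$, a tuple $c=(c_1,\ldots,c_t)$ of distinct nontrivial conjugacy classes, and a commutative ring $A$. Chains and homology have coefficients in $A$. Vectors in $\Z^t$ are compared entry by entry, $e_i$ is the $i$-th unit vector, and $|w|=w_1+\ldots+w_t$.

A \emph{Hurwitz vector of shape} $w\geq 0$ is a tuple $(g_1,\ldots,g_N)$, $N=|w|$, with exactly $w_i$ entries in $c_i$ for each $i$. The braid group $\Br_N$ acts on the set $V_w$ of these tuples by
\begin{equation}\label{action}
\sigma_j\cdot(\ldots,g_j,g_{j+1},\ldots)=(\ldots,g_jg_{j+1}g_j^{-1},g_j,\ldots),
\end{equation}
and the \emph{Hurwitz space} of shape $w$ is
\[
\Hur^c_{G,w}=E\Br_N\times_{\Br_N}V_w .
\]
One gets the same homotopy type by fixing the order in which the classes occur and using the colored braid group that preserves this order, as in \cite{Tie16}. Concatenating vectors and juxtaposing braids defines a product on $\bigoplus_w H_*(\Hur^c_{G,w})$.

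\subsection*{Homological stability for Hurwitz spaces}

Fix a vector $\XI\in\N^t$ of positive integers, and consider the graded \emph{ring of connected components}
\[
R=\bigoplus_{n\geq0}R_n,\qquad R_n=H_0(\Hur^c_{G,n\XI}).
\]
For a central homogeneous $U\in R$, let $D_R(U)$ be the supremum of the degrees in which the kernel or the cokernel of $U\colon R\to R$ is nonzero.

\begin{theorem*}[\textsc{Tietz}, {\cite[Thm.~1]{Tie16}}]
Let $U\in R_d$ be central, with $d\geq1$ and $0<D=D_R(U)<\infty$. Then
\[
U\colon H_p(\Hur^c_{G,n\XI})\to H_p(\Hur^c_{G,(n+d)\XI})
\]
is an isomorphism for all $p\geq0$ and $n>(8D+d)p+7D+d$.
\end{theorem*}

In Section~\ref{stability} we prove the following stronger statement.

\begin{theorem-main}\label{main}
Let $d,m\geq1$, and let $U\in R_d$ satisfy
\begin{equation}\label{hyp}
R_m\subset UR\cap RU.
\end{equation}
Then, for all $p\geq 0$, left multiplication
\[
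U\colon H_p(\Hur^c_{G,w})\to H_p(\Hur^c_{G,w+d\XI})
\]
is surjective for $w\geq((2m+1)p+2m)\,\XI$ and bijective for $w\geq((2m+1)p+4m+1)\,\XI$.
\end{theorem-main}

This contains Tietz's theorem. Under his assumptions $R/UR$ vanishes in degree $D+1$ and $UR=RU$, so \eqref{hyp} holds with $m=D+1$. For $w=n\XI$ we obtain an isomorphism whenever
\[
n\geq(2D+3)p+4D+5 .
\]
As $D,d\geq1$, we have $2D+3\leq 8D+d$ and $4D+5\leq 7D+d+1$, so his whole range is covered. The assumption on the kernel of $U$ is not needed.

Condition \eqref{hyp} concerns a single degree and can sometimes be checked by counting. The tuple $c$ \emph{invariably generates} $G$ if every subset of $G$ that meets all the $c_i$ generates $G$.

\begin{theorem-main}\label{invariable}
If $c$ invariably generates $G$, every Hurwitz vector of shape $\XI$ induces isomorphisms
\[
H_p(\Hur^c_{G,n\XI};\Z)\cong H_p(\Hur^c_{G,(n+1)\XI};\Z)\qquad\text{for } n\geq(2|G|+3)p+4|G|+5 .
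\]
\end{theorem-main}

Stability in some linear range is known here by \cite[Thm.~1.4.1]{LL25}; see also \cite[Thm.~2]{Tie16}. The point of Theorem~\ref{invariable} is the explicit bound.

\subsection*{Simplicial complexes and filtrations in stability proofs}

The proof in \cite{EVW16} combines the high connectivity of the arc complex, its spectral sequence, and degree estimates for Tor groups over $R$. Removing the endpoint of an arc leads out of the sequence of shapes $n\XI$. Tietz therefore constructs \emph{plant complexes}, whose vertices remove $|\XI|$ points at once. He determines their connectivity, orbits, stabilizers and face maps, and then applies the Tor estimates of \cite{EVW16}.

Randal-Williams \cite{RW19} streamlined the argument of \cite{EVW16}. Landesman and Levy \cite[Sect.~3]{LL25} simplified it further by bounding the mapping cone of the stabilization map directly. Theirs is the simplest earlier approach we know, and the closest to ours. It is phrased in higher algebra, and its geometric input is a vanishing line for a bar construction. Ellenberg and Shusterman \cite[Thm.~2.0.11]{ES26} use the spectral sequence of \cite{EVW16} to pass from vanishing of $H_0$ to vanishing of $H_p$. Ma \cite{Ma26} filters cones of cobar complexes to sharpen the rational range once stability is known. To our knowledge, none of these papers reproves Tietz's theorem.

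We replace the geometric input of these proofs by the following fact, which needs only a tubular neighborhood and one explicit motion of points.

\begin{theorem-main}[Proposition~\ref{layers}]\label{filtration}
Fix $i\in\{1,\ldots,t\}$. In a suitable model $X$ of $\bigsqcup_w\Hur^c_{G,w}$, the part with $w_i\geq1$ has a filtration $\emptyset=\tF_{-1}\subset\tF_0\subset\tF_1\subset\ldots$ preserved by left multiplication. The left $H_*(X)$-module $H_*(\tF_k,\tF_{k-1})$ is free on generators of homological degree $k$, whose shapes are of the form $e_i+v$ with $v\geq0$ and $|v|=k$.
\end{theorem-main}

Theorem~\ref{main} then follows quickly. Let $Q$ be the mapping cone of $U$. By Theorem~\ref{filtration}, wherever the lower homology of $Q$ vanishes, we can split one branch point off the classes in $H_p(Q)$, and we can \emph{prescribe its conjugacy class}. Repeating this, we split off two covers of shape $m\XI$. But by \eqref{hyp}, the product of two such covers kills $H_p(Q)$. Since the induction runs over all shapes, points can be removed one at a time and no plants are needed.

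Several ingredients are borrowed. The plan of bounding the cone, by playing nilpotence against generation, is that of \cite{LL25}. The strictly associative model and the commutation rule of Lemma~\ref{commute} are as in \cite[Sects.~4 and~5.1]{RW19}. Our filtration is inspired by the cells of Fox--Neuwirth and Fuks \cite{FN62,Fuk70}, which were applied to Hurwitz spaces in \cite{ETW17}. For $t=1$, it records the size of the last column of such a cell. What we add is the filtration by a ray attached to one color, and the observation that this filtration and the commutation rule suffice.

\section{Stems of colored configurations}\label{stems}

A \emph{colored configuration} is a pair $(\ell,B)$, where $\ell>0$ and $B$ is a finite subset of the strip $(0,\ell)\times\R$ whose points carry colors in $\{1,\ldots,t\}$. These pairs form a smooth manifold $\Conf$, with components of various dimensions. Local coordinates are $\ell$ and the positions of the points. Placing strips side by side gives a strictly associative product
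\[
(\ell,B)(\ell',B')=\bigl(\ell+\ell',\;B\cup(B'+(\ell,0))\bigr).
\]
Fix a color $i$.

\begin{definition}
Consider a configuration with at least one point of color $i$. Its \emph{root} is the lowest among the rightmost points of color $i$. Its \emph{stem} is the closed vertical ray going up from the root. The points of $B$ on the stem, of whatever color, are the \emph{stem points}. We number them $b_0,b_1,\ldots$ from the root upwards.

Let $Z_k\subset\Conf$ be the set of such configurations with exactly $k+1$ stem points. Put $F_k=Z_0\cup\ldots\cup Z_k$ and $F_{-1}=\emptyset$.
\end{definition}

Multiplying on the left by any configuration merely translates the stem points. It therefore preserves $Z_k$ and $F_k$.

For $z\in Z_k$ and small $\tau\in\R^k$, let $z_\tau$ be obtained from $z$ by moving $b_j$ horizontally by $\tau_j$, for $j=1,\ldots,k$. Write $I=(-1,1)$.

\begin{lemma}\label{tube}
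Each $F_k$ is open in $\Conf$. There is a continuous function $\epsilon\colon Z_k\to(0,1]$ such that $(z,\tau)\mapsto z_{\epsilon(z)\tau}$ is an open embedding $Z_k\times I^k\to F_k$.
\end{lemma}

\begin{proof}
Let $z\in Z_k$. The points off the stem have positive distance from it, and those of color $i$ lie strictly to its left. After a small perturbation of $z$, the new root is thus one of the displaced points $b_0',\ldots,b_k'$, and no point other than these lies on the new stem. So there are at most $k+1$ stem points, with equality if and only if $b_0',\ldots,b_k'$ have the same first coordinate.

This shows that every $F_k$ is open, and that $Z_k$ is locally defined by $k$ independent linear equations. It is therefore a submanifold, and the horizontal displacements of $b_1,\ldots,b_k$ trivialize its normal bundle. The tubular neighborhood theorem provides~$\epsilon$.
\end{proof}

Let $S_k\subset Z_k$ be the finite set of configurations with $\ell=2$ and
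\[
B=\{(1,0),(1,1),\ldots,(1,k)\},
\]
where $(1,0)$ has color $i$ and the other colors are arbitrary.

\begin{lemma}\label{uproot}
The product map $\Conf\times S_k\to Z_k$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Define a map in the other direction by deleting the stem points and recording their colors. It is continuous by the local description of $Z_k$ above. The composite on $\Conf\times S_k$ only replaces $\ell$ by $\ell+2$, so it is homotopic to the identity.

To deform the identity of $Z_k$ into the other composite, first widen the strip from $\ell$ to $\ell+2$. Then move the stem points in three steps, keeping all other points fixed.
\begin{enumerate}
\item Translate them upwards by $1+\operatorname{diam}B$.
\item Translate them to the right until their first coordinate is $\ell+1$.
\item Move them linearly to the heights $0,1,\ldots,k$.
\end{enumerate}
In the first step the stem shrinks. In the second it lies above all other points, and in the third it lies to their right. The root never moves to the left. Hence no points collide, and the moving points are exactly the stem points at all times. The homotopy therefore stays in $Z_k$.
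\end{proof}

\section{Hurwitz spaces}\label{hurwitz}

We recall the usual geometric model. A \emph{marked cover} is a colored configuration $(\ell,B)$ together with a homomorphism $\mu\colon\pi_1(\R^2\setminus B)\to G$ that sends the clockwise loops around points of color $j$ into $c_j$, for all $j$. The contractible region lying lower than all of $B$ serves as base point. Marked covers form a finite covering space
\[
\pi\colon X\to\Conf .
\]
Let $X_w\subset X$ be the part with $w_j$ points of color $j$ for all $j$. It is empty unless $w\geq0$. If we forget the colors, $X_w$ covers the space of configurations of $N=|w|$ points, which is a $K(\Br_N,1)$ by \cite{FN62}. The fiber over a horizontal row of points is $V_w$, with the action \eqref{action}. Thus $X_w\simeq\Hur^c_{G,w}$.

\subsection*{Structure on Hurwitz spaces}

For $z,z'\in\Conf$, van Kampen's theorem gives a bijection
\begin{equation}\label{fibers}
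\pi^{-1}(z)\times\pi^{-1}(z')\overset{\sim}{\longrightarrow}\pi^{-1}(zz').
\end{equation}
These bijections define a strictly associative product on $X$. It concatenates Hurwitz vectors and juxtaposes braids, so it induces the product on homology described in the introduction.

For $g\in c_1\cup\ldots\cup c_t$, let $\langle g\rangle\in X$ be the cover with $\ell=2$ and one branch point $(1,0)$ of monodromy $g$. Write $[g]\in H_0(X)$ for its class. The module $R_n$ is spanned by the products $[g_1]\cdots[g_N]$ of shape $n\XI$.

The \emph{boundary monodromy} of a cover is the value of $\mu$ on a large clockwise loop around $B$. For a Hurwitz vector it is $g_1\cdots g_N$. It is locally constant and multiplicative. We say that a class in $H_*(X)$ \emph{has boundary $h$} if it is supported on the components with boundary monodromy $h$.

\begin{lemma}\label{commute}
If $a\in H_*(X)$ has boundary $h$, then $a[g]=[hgh^{-1}]a$. Consequently $aR_n=R_na$ for all $n$.
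\end{lemma}

\begin{proof}
Let $x$ be a cover with boundary monodromy $h$. In $x\langle g\rangle$, raise the last point above all points of $x$. Carry it to first coordinate $1$ while shifting $x$ to the right by~$2$, and lower it to height $0$. This motion can be chosen continuously in $x$, and it lifts to $X$. The moving point never meets the loops from below that define the monodromy of $x$, so the lift ends at a cover $\langle g'\rangle x$. Comparing boundary monodromies gives $g'h=hg$, which proves the formula. The second claim follows because conjugation by $h$ permutes the Hurwitz vectors of shape $n\XI$.
\end{proof}

\subsection*{The stem filtration}

Fix a color $i$, and let $\tZ_k$, $\tF_k$, $\tS_k$ be the preimages in $X$ of $Z_k$, $F_k$, $S_k$. In particular, $\tS_0=\{\langle g\rangle\mid g\in c_i\}$. The displacements $z\mapsto z_\tau$ lift to $X$ by path lifting. For $s\in\tS_k$, the cover $s_\tau$ is defined for all $\tau\in I^k$. It lies in $\tF_k$, and it lies in $\tF_{k-1}$ unless $\tau=0$. The same then holds for $xs_\tau$, for every $x\in X$.

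\begin{proposition}\label{layers}
For all $k\geq0$, the map
\[
\Phi\colon X\times\tS_k\times(I^k,I^k\setminus0)\to(\tF_k,\tF_{k-1}),\qquad(x,s,\tau)\mapsto xs_\tau ,
\]
induces an isomorphism in homology. It commutes with left multiplication by every element of $X$.
\end{proposition}

\begin{proof}
The embedding of Lemma~\ref{tube} lifts to an open embedding $\tZ_k\times I^k\to\tF_k$. Since $\tZ_k$ is closed in $\tF_k$ with complement $\tF_{k-1}$, excision shows that
\[
\tZ_k\times(I^k,I^k\setminus0)\to(\tF_k,\tF_{k-1})
\]
is a homology isomorphism. By \eqref{fibers}, the product map $X\times\tS_k\to\tZ_k$ is the pullback of the homotopy equivalence of Lemma~\ref{uproot} along a covering map. So it is a homotopy equivalence too.

Together these give a homology isomorphism $(x,s,\tau)\mapsto xs_{\epsilon\tau}$, where $\epsilon=\epsilon(\pi(xs))$. Increasing the factor $\epsilon$ linearly to $1$ is a homotopy of maps of pairs from this map to $\Phi$. The last assertion is associativity.
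\end{proof}

Theorem~\ref{filtration} follows by the K\"unneth formula.

\section{Homological stability for Hurwitz spaces}\label{stability}

Let $U\in R_d$ and $m$ satisfy \eqref{hyp}.

\subsection*{The mapping cone}

Write $U=\sum_j\lambda_j[u_j]$ with $\lambda_j\in A$ and $u_j\in X_{d\XI}$. The corresponding linear combination of the maps $x\mapsto u_jx$ is a chain map $\UU$ on the singular chains $C_*(X)$, and it induces left multiplication by $U$. For $w\in\Z^t$, put
\[
Q_w=\operatorname{Cone}\bigl(\UU\colon C_*(X_w)\to C_*(X_{w+d\XI})\bigr),\qquad Q=\bigoplus_wQ_w .
\]
These complexes vanish in negative degrees, and we have exact sequences
\begin{equation}\label{les}
\cdots\to H_{p+1}(Q_w)\to H_p(X_w)\overset{U}{\longrightarrow}H_p(X_{w+d\XI})\to H_p(Q_w)\to\cdots.
\end{equation}
By strict associativity, right multiplication by any $y\in X$ commutes with $\UU$. It therefore acts on $Q$, compatibly with \eqref{les}.

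\begin{lemma}\label{kill}
For all $y,y'\in X_{m\XI}$, we have $H_*(Q)\,yy'=0$.
\end{lemma}

\begin{proof}
Let $a\in H_*(X)$, and write $a=\sum_{h\in G}a_h$, where $a_h$ has boundary $h$. Lemma~\ref{commute} and the inclusion $R_m\subset UR$ give
\[
aR_m\subset\sum_hR_ma_h\subset UH_*(X).
\]
Now suppose that $Ua=0$. Then $R_ma=0$, because $R_m\subset RU$. For each product $r=[g_1]\cdots[g_N]$ in $R_m$, the summands $ra_h$ of $ra$ have distinct boundaries, so each of them vanishes. Thus $a_hR_m=R_ma_h=0$ for all $h$, and $aR_m=0$.

So right multiplication by $R_m$ kills both the cokernel and the kernel of $U$ on $H_*(X)$. By \eqref{les}, multiplication by $y$ sends $H_*(Q)$ into the image of this cokernel, and multiplication by $y'$ kills that image.
\end{proof}

\subsection*{Removing one branch point}

The stem filtration enters through the next lemma.

\begin{lemma}\label{generate}
Let $p\geq0$ and $w\geq0$. Suppose that $H_{p-|v|}(Q_{w-v})=0$ for all $v\geq0$ with $1\leq|v|\leq p$. Then, for every color $i$,
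\[
H_p(Q_{w+e_i})=\sum_{g\in c_i}H_p(Q_w)\,\langle g\rangle .
\]
\end{lemma}

\begin{proof}
All covers of shape $w+e_i$ or $w+e_i+d\XI$ have a point of color $i$, and $\UU$ preserves the chains in $\tF_k$. Restricting to these chains gives a finite exhaustive filtration $0=Q^{-1}\subset Q^0\subset Q^1\subset\ldots$ of $Q_{w+e_i}$.

Choose a relative cycle $\kappa$ representing the fundamental class of $(I^k,I^k\setminus0)$. By Proposition~\ref{layers} and the K\"unneth formula,
\[
\bigoplus_{s\in\tS_k}C_{*-k}(X)\to C_*(\tF_k,\tF_{k-1}),\qquad(a_s)\mapsto\sum_s\Phi_*(a_s\times s\times\kappa),
\]
is a quasi-isomorphism. It commutes with $\UU$, since $\Phi$ commutes with left multiplication and the cross product of chains is natural. Passing to cones, we get
\[
H_p(Q^k/Q^{k-1})\cong\bigoplus_{s\in\tS_k}H_{p-k}(Q_{w-v(s)}),
\]
where $e_i+v(s)$ is the shape of $s$. Here $v(s)\geq0$ and $|v(s)|=k$.

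The right side vanishes for $1\leq k\leq p$ by assumption, and for $k>p$ by degree. Hence $H_p(Q^{k-1})\to H_p(Q^k)$ is onto for every $k\geq1$, and so is $H_p(Q^0)\to H_p(Q_{w+e_i})$. For $k=0$, the isomorphism above identifies this last map with the sum of the right multiplications by $\langle g\rangle$, $g\in c_i$.
\end{proof}

\subsection*{The proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n_p=(2m+1)p$. We show by induction on $p\geq0$ that
\begin{equation}\label{vanishing}
H_p(Q_w)=0\qquad\text{for all } w\geq(n_p+2m)\,\XI .
\end{equation}
Assume this in all degrees below $p$, which is no condition if $p=0$. Let $w\geq n_p\XI$. If $v\geq0$ and $1\leq k=|v|\leq p$, then $v\leq k\XI$, so
\[
w-v\geq(n_p-k)\,\XI=(n_{p-k}+2mk)\,\XI\geq(n_{p-k}+2m)\,\XI .
\]
Hence $H_{p-k}(Q_{w-v})=0$. Lemma~\ref{generate} therefore applies to every $w\geq n_p\XI$.

Go from such a $w$ to $w+m\XI$, and on to $w+2m\XI$, by adding one unit vector at a time. Applying Lemma~\ref{generate} at each step, we see that $H_p(Q_{w+2m\XI})$ is spanned by the groups $H_p(Q_w)\,yy'$ with $y,y'\in X_{m\XI}$. These are zero by Lemma~\ref{kill}, which proves \eqref{vanishing}.

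By \eqref{les} and \eqref{vanishing}, the map $U\colon H_p(X_w)\to H_p(X_{w+d\XI})$ is surjective for $w\geq(n_p+2m)\XI$ and injective for $w\geq(n_{p+1}+2m)\XI$. Since $n_{p+1}+2m=(2m+1)p+4m+1$, these are the stated ranges.
\end{proof}

\section{Application}\label{application}

\subsection*{Invariable generation}

To verify \eqref{hyp} we use the braid argument of Conway--Parker and Fried--V\"olklein \cite{FV91}, keeping track of the number of entries it needs; compare \cite[Prop.~3.4]{EVW16} and \cite[Sect.~7]{Tie16}. We compute in the monoid $\pi_0(X)$, where \eqref{action} gives
\begin{equation}\label{relations}
[h][g]=[hgh^{-1}][h]=[g][g^{-1}hg].
\end{equation}

\begin{lemma}\label{divide}
Suppose that $c$ invariably generates $G$. Let $y\in\pi_0(X_w)$, where all entries of $w$ are positive and $w_i>|G|$. Then $y$ is divisible by $[g]$ on the left and on the right, for every $g\in c_i$.
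\end{lemma}

\begin{proof}
Let $o$ be the order of the elements of $c_i$. Their centralizers have at least $o$ elements, so $o|c_i|\leq|G|$. Some $g_0\in c_i$ therefore occurs more than $o$ times in a Hurwitz vector for $y$. Moving $o$ copies to the front by \eqref{relations}, we write $y=[g_0]^oy'$. A vector for $y'$ still meets every $c_j$, so its entries generate $G$.

For every $g\in c_i$, the element $[g]^o$ is central by \eqref{relations}. If $y'=y_1[h]y_2$, then
\[
[g]^oy'=y_1[h][g]^oy_2=y_1[hgh^{-1}]^o[h]y_2=[hgh^{-1}]^oy' .
\]
These $h$ generate $G$, so $[g]^oy'$ does not depend on $g\in c_i$. Hence $y=[g]^oy'=y'[g]^o$ for all $g\in c_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariable}]
Take $A=\Z$ and $m=|G|+1$, and let $U\in R_1$ be the class of the given vector. Starting from any component of shape $m\XI$, divide off the entries of $U$ one after another, all on the left or all on the right. Before an entry in $c_i$ is removed, the remaining shape is at least $|G|\XI+e_i$, so Lemma~\ref{divide} allows each step. Thus $R_m\subset UR\cap RU$, and Theorem~\ref{main} applies with $d=1$.
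\end{proof}

\subsection*{Outlook}

The argument leaves two matters open.
\begin{itemize}
\item[-] It does not compute the stable homology. For results on this, see \cite{LL25}.
\item[-] We do not claim that the range is optimal. The factor $2$ in $2m+1$ arises in Lemma~\ref{kill}, where kernel and cokernel are killed separately. The rational results of \cite{Ma26} raise the question whether this factor can be removed over an arbitrary ring.
\end{itemize}

\end{document}
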